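# A short proof of the estimates for integers divisible by a shifted prime in a given interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H^*(x,y,z)$ count the integers $n\le x$ divisible by $p-1$ for some prime $p\in(y,z]$. We give a short proof of the theorem of Abi Abdallah, Kovaleva, Schlitt and Tardy on the size of $H^*$. All four regimes follow from one proposition on weighted moments and a calculation with a Poisson process. No barrier events or local laws for the number of prime factors are needed. As a supplement, we prove the lower bound in those authors' conjecture on the second phase transition.

## 1. Introduction

For $3\le y<z\le x$ put
$$z'=\min(z,x/y),\qquad L=\log z',\qquad \lambda=\log L,\qquad h=\log(z/y),$$
$$u=\frac h{\log z}=L^{-\gamma},\qquad \lambda_0=\log(L/h).$$
We assume throughout that $z'$ is sufficiently large. Since $h\le L\le\log z$, we have $0\le\lambda_0\le\gamma\lambda$. Let $Q(\rho)=\rho\log\rho-\rho+1$, $\gamma_0=Q(2)=\log4-1$ and $\delta=Q(1/\log2)$. Define
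$$G=u\quad\text{if }\gamma\ge\gamma_0,\qquad G=\frac{L^{-Q((1+\gamma)/\log2)}}{1+(\gamma_0-\gamma)\sqrt\lambda}\quad\text{if }\gamma\le\gamma_0 .$$

Erdős and Wagstaff [5] gave the first nontrivial bound for $H^*(x,y,x)$. McNew, Pollack and Pomerance [11] found the correct power of the logarithm, and Ford [7] determined the order of magnitude. The best known result for general $z$ is Theorem 1.1 of Abi Abdallah, Kovaleva, Schlitt and Tardy [1]. We prove it in the following form.

**Theorem 1.**

**(a)** *If $z'\to\infty$ and $(\gamma-\gamma_0)\sqrt\lambda\to+\infty$, then*
$$H^*(x,y,z)=(1+o(1))\,x\sum_{y<p\le z}\frac1{p-1}.$$
*If also $z-y\ge z^{17/30+\varepsilon}$ for a fixed $\varepsilon>0$, then $H^*(x,y,z)\sim xu$.*

**(b)** *Suppose $z\le y^2$ and $\gamma\le1/2$, and put $M=\min(\gamma^{-2},1+\lambda_0)$. For an absolute constant $C_0$,*
$$(C_0M)^{-\sqrt M}\,xG\ll H^*(x,y,z)\ll xG .$$

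**(c)** *If $z\ge y^2$, then $H^*(x,y,z)\asymp x(\log y)^{-\delta}(\log\log y)^{-1/2}$.*

The four parts of [1, Theorem 1.1] are recovered as follows.

- Part (i), the asymptotic for $\gamma>\gamma_0+\eta$, is contained in (a).
- Part (ii), for $\eta<\gamma<\gamma_0-\eta$, and part (iii), for $|\gamma-\gamma_0|\le0.01$, state that $H^*\asymp xG$. They follow from (b), because $M$ is bounded there.
- Part (iv), for $\gamma\le0.01$, states that $xG/V\ll H^*\ll xG$ with $V\le\exp(C(\varepsilon')M^{1/2+\varepsilon'})$ for every $\varepsilon'>0$. Part (b) is slightly stronger.

Two points in the printed statement of [1] need correction.

First, the condition in (i) is printed as $y\ge z-z^{17/30+\varepsilon}$. The reverse inequality is intended, since otherwise $(y,z]$ may contain no prime. Our first formula in (a) covers both ranges.

Second, if $z>y^2$ then $\gamma\le(\log2)/\lambda$, and (iv) asserts $H^*\asymp xL^{-\delta}\lambda^{-1/2}$. By (c), this lower bound always holds, but the upper bound holds only when $L\ll\log y$. For example, $H^*(x,3,x)$ counts every multiple of $4$.

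### What is new

The proof in [1] is, to my knowledge, the only earlier one. It uses separate second-moment arguments for short and long intervals. For long intervals it fixes the number of prime factors, imposes a barrier event, and restricts several largest prime factors. It needs the local laws of Halász and Timofeev, as does Ford's proof for $z=x$, together with weighted extensions of those laws.

We replace all these restrictions by weights that change by a bounded factor when a prime is added. Any such weight can be carried through a sieve estimate. This gives
$$\mathbb E\frac X{1+Y}\ll\frac{H^*(x,y,z)}x\ll\mathbb E\frac X{1+X}$$
for two explicit functionals $X,Y$ of a Poisson process. The same moment estimates give the asymptotic (a). Section 6, which is not needed for Theorem 1, proves the lower bound in [1, Conjecture 1].

Several ingredients have earlier sources. Our weights form a subclass of those of Nair and Tenenbaum [13]. Lemma 3 uses the method of Erdős [4] and Shiu [15]; see [3, 14] for relatives of Lemmas 3 and 4. The factorization $n=gabd$ in the second moment is used in [1, 7, 11]. Sums like $Y$ measure the clustering of divisors in [1, 6].

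### Results used

Besides standard prime number estimates and textbook probability, we use the following.

**(S1) Fundamental lemma** [10, Lemma 6.3]. There is an absolute constant $s_0$ with the following property. Let $P$ be a product of distinct primes $\le t$. Let $\mathcal A_p$, for $p\mid P$, be subsets of a finite set $\mathcal A$, with
$$\Big|\bigcap_{p\mid d}\mathcal A_p\Big|=A\prod_{p\mid d}\beta_p+R_d\quad(d\mid P),\qquad 0\le\beta_p\le\min(3/p,\,1-1/p).$$
Then at least $\frac12A\prod_{p\mid P}(1-\beta_p)-\sum_{d\mid P,\,d\le t^{s_0}}|R_d|$ elements of $\mathcal A$ lie in no $\mathcal A_p$.

**(S2) Upper bound sieve** [9, Theorem 2.2]. Remove $\nu(p)\le3$ residue classes modulo each prime $p\le D$ from an interval of length $A\ge D$. Then $O\big(A\prod_{p\le D}(1-1/p)^{\nu(p)}\big)$ integers remain.

**(BV) Bombieri–Vinogradov theorem** [10, Chapter 17]. Put
$$R(d)=\#\{N<p\le2N:\ d\mid p-1\}-\frac{\pi(2N)-\pi(N)}{\varphi(d)}.$$
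For fixed $B\ge1$, we have $\sum_{d\le N^{1/3}}\mu^2(d)B^{\omega(d)}|R(d)|\ll N/\log^3N$. This follows from the usual unweighted form by Cauchy–Schwarz and the trivial bound $R(d)\ll N/\varphi(d)$.

**(GM) Primes in short intervals** [8, Corollary 1.3]. Uniformly for $N^{17/30+\varepsilon}\le T\le N^{0.99}$, we have $\pi(N+T)-\pi(N)\sim T/\log N$. By subdivision, $\sum_{y<p\le z}1/(p-1)\sim u$ when $z\to\infty$, $u\to0$ and $z-y\ge z^{17/30+\varepsilon}$. As in [1], this is used only to evaluate that sum.

## 2. Tame weights

Call $F:\mathbb N\to(0,\infty)$ *tame*, with constant $C\ge2$, if $F(n)$ depends only on the set of primes dividing $n$, and
$$C^{-1}\le F(pn)/F(n)\le C\qquad\text{for all }n\text{ and all primes }p.$$
Positive linear combinations and dilations $n\mapsto F(kn)$ preserve tameness with the same constant. Products and quotients of tame functions are tame. Implied constants may depend on $C$, but not otherwise on $F$.

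For $v\ge1$, let $P_v=\prod_{p\le e^v}p$, and let $\omega(n;v)$ count the primes $p\le e^v$ dividing $n$. Let $\mathbf n_v$ be the random divisor of $P_v$ that contains each prime independently with probability $1/(p+1)$. For a given $F$, write
$$\langle v_1,\dots,v_k\rangle=\mathbb E\,F(\mathbf n_{v_1}\cdots\mathbf n_{v_k}),$$
where the $k$ factors are independent. By Mertens' theorem,
$$\langle v\rangle\asymp\frac1v\sum_{f\mid P_v}\frac{F(f)}f.\tag{1}$$

**Lemma 1.** *Suppose $\Phi:\mathbb Z_{\ge0}^k\to(0,\infty)$ changes by a factor at most $C$ when one coordinate changes by $1$. Let $\zeta$ have independent coordinates. Changing the mean of a Bernoulli or Poisson coordinate from $\alpha$ to $\alpha'$ multiplies $\mathbb E\Phi(\zeta)$ by $e^{O(|\alpha-\alpha'|)}$. Replacing a Bernoulli coordinate of mean $\alpha$ by a Poisson one of the same mean multiplies it by $e^{O(\alpha^2)}$.*

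*Proof.* Averaging over the other coordinates reduces to $k=1$. The derivative of $\mathbb E\Phi(\zeta)$ in $\alpha$ is $\Phi(1)-\Phi(0)$ in the Bernoulli case and $\mathbb E[\Phi(\zeta+1)-\Phi(\zeta)]$ in the Poisson case. Both are $O(\mathbb E\Phi(\zeta))$. For the last claim, both expectations are $\asymp\Phi(0)$, and both equal $\Phi(0)+\alpha(\Phi(1)-\Phi(0))+O(\alpha^2\Phi(0))$. ∎

**Lemma 2.** *Let $F$ be tame, let $1\le v\le w$, and put $\theta=1-1/C$.*

(a) *If $\chi\ge1$ is multiplicative and $\sum_{p\le e^v}(\chi(p)-1)/p\ll1$, then $\mathbb E(\chi F)(\mathbf n_v)\ll\langle v\rangle$.*

(b) $(v/w)^\theta\langle v\rangle\ll\langle w\rangle\ll(w/v)^C\langle v\rangle$.

(c) *With $\mathbf n=\mathbf n_w$,*
$$\langle w,w\rangle\asymp\frac{\mathbb E[2^{\omega(\mathbf n;w)}F(\mathbf n)]}w,\qquad\langle w,w,v,v\rangle\asymp\frac{\mathbb E[2^{\omega(\mathbf n;w)+\omega(\mathbf n;v)}F(\mathbf n)]}{wv^2}.$$

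*Proof.* Weighting the law of $\mathbf n_v$ by a multiplicative $\chi$ gives a measure of total mass $\prod_{p\le e^v}\big(1+\frac{\chi(p)-1}{p+1}\big)$. After normalization the primes are still independent, with probabilities $\chi(p)/(p+\chi(p))$. So (a) follows from Lemma 1.

For (c), use the same observation with $\chi(p)=k\in\{2,4\}$. The probability $k/(p+k)$ is within $O(p^{-2})$ of the probability that $p$ divides at least one of $k$ independent factors. Apply Lemma 1, and evaluate the total mass by Mertens' theorem.

For (b), $\mathbf n_w$ is obtained from $\mathbf n_v$ by adding an independent set of $\nu$ primes, and $\mathbb Ec^\nu\asymp(w/v)^{c-1}$ for fixed $c>0$. Take $c=C^{\pm1}$. ∎

## 3. Sieving with a tame weight

Write $\psi(n)=n/\varphi(n)$.

**Lemma 3.** *Let $F$ be tame, $v\ge1$ and $T\ge e^{v/10}$. Let $I\subset[1,e^v]$ be an arithmetic progression of at most $T$ integers, all coprime to its common difference $\ell$. Let $a_1,\dots,a_k$ be distinct positive integers, with $k\in\{0,1,2\}$, and put $\Delta=\ell\prod_ia_i\prod_{i<j}|a_i-a_j|$. Then*
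$$\sum_{\substack{n\in I\\ \text{all }a_in+1\text{ prime}}}\psi(n)^6F(n)\ll\psi(\Delta)^3\,\frac T{v^k}\,\langle v\rangle .$$

*Proof.* Since $\psi^6F$ is tame, Lemma 2(a) shows that it suffices to prove the bound without the factor $\psi(n)^6$. The bound is trivial for bounded $v$, so let $v$ be large and put $D=e^{v/40}$.

Given $n$, multiply its distinct prime factors $\le D$ in increasing order, stopping if the product exceeds $D$. Call the result $f$, so that $f\le D^2$. Put $t=D$ if $f\le D$, and otherwise let $t$ be the largest prime factor of $f$. Then $f$ is the product of all primes $\le t$ dividing $n$. Hence $F(n)\le C^{v/\log t}F(f)$.

Fix $f$, which is necessarily coprime to $\ell$. Its multiples in $I$ form a progression of difference $f\ell$ with at most $2T/f$ terms, and $T/f\ge D^2$. Let $p\le D$ with $p\nmid f\Delta$. Every counted $n>D$ with this value of $f$ avoids the $k$ classes $-1/a_i$ modulo $p$, and also the class $0$ if $p\le t$. These classes are distinct. By (S2), the number of counted $n$ with this $f$ is
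$$\ll D+\frac{T\psi(f\Delta)^3}{fv^k\log t}\ll\frac{T\psi(\Delta)^3}{v^k}\cdot\frac{\psi(f)^3}{f\log t}.$$
It remains to show that
$$\sum_f\frac{C^{v/\log t}\,\psi(f)^3F(f)}{f\log t}\ll\langle v\rangle .$$

Consider the $f$ with $\lfloor\log D/\log t\rfloor=j\ge1$, so that $v/\log t\le80j$. Put $w=(\log D)/j$ and $B=1+80\log C$. All prime factors of $f$ are at most $e^w$. Also $f^{B/w}\ge e^{B(j-1)}$, because $f>D$ when $j\ge2$.

Define a multiplicative $\chi$ by $\chi(p)=\psi(p)^3p^{B/w}$ for $p\le e^w$ and $\chi(p)=1$ otherwise. For $p\le e^w$ we have $\chi(p)-1\ll1/p+(\log p)/w$, so Lemma 2(a) applies uniformly in $j$. By (1), these $f$ contribute
$$\ll jC^{80j}e^{-Bj}\,\frac1v\sum_{f\mid P_v}\frac{\chi(f)F(f)}f\ll je^{-j}\langle v\rangle .$$
Sum over $j$. ∎

**Lemma 4.** *For tame $F$ and large $N$,*
$$\sum_{N<p\le2N}F(p-1)\gg\frac N{\log N}\langle\log N\rangle,\qquad\sum_{n\le N}F(n)\gg N\langle\log N\rangle .$$

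*Proof.* Fix $\epsilon\in(0,1/(6s_0)]$, small in terms of $C$. Let $P$ be the product of the odd primes $q\le N^\epsilon$, and put $S=\sum_{f\mid P}F(f)/f$. By (1) and Lemma 2(b), $S\gg(\log N)\langle\log N\rangle$. By tameness,
$$\sum_{f\mid P}\frac{F(f)\log f}f\le CS\sum_{q\mid P}\frac{\log q}q\le\frac{S\log N}{12},$$
where $q$ runs over primes. So the terms with $f\le N^{1/6}$ contribute at least half of $S$.

For such $f$, apply (S1) to the primes $p\equiv1\pmod f$ in $(N,2N]$, with $\beta_q=1/(q-1)$ for $q\mid P/f$. For some absolute $c>0$, this gives
$$\#\{N<p\le2N:(p-1,P)=f\}\ge\frac{cN}{f\log^2N}-\sum_{d\mid P/f,\ d\le N^{1/6}}|R(fd)|.$$
For these primes, $p-1$ has $O(1)$ prime factors not dividing $f$, so $F(p-1)\gg F(f)$.

Multiply by $F(f)$ and sum over $f$. The main terms total $\gg SN/\log^2N$. Since $F(f)\le C^{\omega(f)}F(1)\le C^{\omega(f)}S$, the remainders total $O(SN/\log^3N)$, by (BV) with $B=C+1$. This proves the first bound.

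For the second, (S1) gives $\#\{n\le N:(n,P)=f\}\gg N/(f\log N)$ for the same $f$, because each remainder is at most $1$. Again multiply by $F(f)$ and sum. ∎

## 4. The weighted moments

In this section assume $z\le y^2$ and $z-y\ge z^{17/30}$. Put
$$r(n)=\#\{p\in(y,z]:p-1\mid n\},\qquad h_0=\min(h,1),\qquad h_1=\max(h,1).$$
Define the *scales* $w_j=Le^{-j}$ for $0\le j\le m=\lfloor\log(L/h_1)\rfloor$. Let $\omega_j(n)=\omega(n;w_j)$ and
$$X=\frac{u\,2^{\omega_0}}L,\qquad Y=\frac{h_1}{\log z}\sum_{j=0}^m\frac{2^{\omega_j}}{w_j}.$$
Both functions are tame with constant $2$. Expectations of arithmetic functions are now taken at $\mathbf n_L$.

**Proposition 5.** *Let $F$ be tame and depend only on the prime factors $\le z'$. Then*
$$\sum_{n\le x}F(n)\ll x\,\mathbb EF,\tag{2}$$
$$\sum_{n\le x}r(n)F(n)\ll x\,\mathbb E[XF],\tag{3}$$
$$\sum_{n\le x}r(n)(r(n)-1)F(n)\ll x\,\mathbb E[XYF].\tag{4}$$
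*If $h\ge2$, then (3) also holds with $\gg$.*

*Proof.* We begin with three remarks.

First, $n\mapsto\mathbb EF(kn\,\mathbf n_{v_1}\cdots\mathbf n_{v_i})$ is tame with the same constant as $F$. So Lemmas 2(b), 3 and 4 may be applied to one variable at a time. Each use of Lemma 3 or 4 replaces a variable of size $e^v$ inside $F$ by an independent $\mathbf n_v$, and produces a numerical factor.

Second, a bracket entry larger than $L$ can be replaced by $L$ without changing the bracket. So, by Lemma 2(b), if $\min(v,L)\le w\le L$ we may replace an entry $v$ by $w$ at the cost of a factor $O(c(v,w))$, where $c(v,w)=1+(w/v)^\theta$. Since $\theta<1$, every finite set $J$ of positive integers satisfies
$$\sum_{v\in J}c(v,w)\ll|J|+w.\tag{5}$$

Third, $h\ge(z-y)/z\ge z^{-13/30}$, and $z<ey$ when $h<1$. Hence $h_0e^v\ge e^{v/10}$ whenever $e^{2v}\ge y-1$. For such $v$, Lemma 3 applies with $T\asymp h_0e^v$.

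**Proof of (2) and (3).** The bound (2) is Lemma 3 with $k=0$.

For (3), write $n=(p-1)d$ with $p-1\in[e^{v-1},e^v)$. The integer $v\asymp\log z$ takes $O(h_1)$ values. For each of them, $p-1$ lies in an interval of length $O(h_0e^v)$. Also $d\le e^{v'}$, where $v'=\lceil\log x\rceil+2-v\ge\max(1,L-h)$. Two applications of Lemma 3 give
$$\sum_{n\le x}r(n)F(n)\ll\frac{xh_0}{\log z}\sum_v\langle v,v'\rangle\ll\frac{xh_0}{\log z}\langle L,L\rangle\sum_vc(v',L).$$
The last sum is $O(h_1)$: its terms are bounded if $h\le L/2$, and otherwise we use (5). Since $h_0h_1=h$, we obtain $O(xu\langle L,L\rangle)$. By Lemma 2(c), $u\langle L,L\rangle\asymp\mathbb E[XF]$.

If $h\ge2$, choose $\gg h$ disjoint intervals $(N,2N]$ inside $(y,\sqrt{yz}]$. For each of them, $\log N$ and $\log(x/2N)$ are at least $L/2$. By Lemmas 4 and 2(b), the pairs with $N<p\le2N$ and $d\le x/2N$ contribute $\gg x\langle L,L\rangle/\log z$. This gives the lower bound.

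**Proof of (4): one box.** For each pair $p<q$ counted by $r(n)$, write
$$p-1=ga,\qquad q-1=gb,\qquad n=gabd,\qquad(a,b)=1,\quad a<b.$$
A *box* consists of the quadruples with $g,a,b$ in $[e^{v_i-1},e^{v_i})$ for $i=1,2,3$ respectively, where the $v_i$ are positive integers. Define $v_4$ by
$$v_1+v_2+v_3+v_4=\lceil\log x\rceil+4.$$
We consider only nonempty boxes. For these, $v_4\ge1$ and $d\le e^{v_4}$. We claim that a box contributes
$$\ll\frac{xh_0}{\log^2z}\langle v_1,v_2,v_3,v_4\rangle.\tag{6}$$
First sum over $d$, which produces the factor $e^{v_4}$.

Suppose $v_1<v_2$. Then $e^{2v_3}\ge e^{2v_2}>y-1$. For fixed $g$, the condition $ga+1\in(y,z]$ confines $a$ to an interval of length $O(h_0e^{v_2})$. Sum over $a$ and over $b$ using Lemma 3 with $k=1$. This produces $h_0e^{v_2+v_3}\psi(g)^6/\log^2z$. Summing over $g$ gives (6).

Suppose $v_1\ge v_2$. Then $e^{2v_1}>y-1$. For fixed $a,b$, the variable $g$ lies in an interval of length $O(h_0e^{v_1})$. Lemma 3 with $k=2$ produces
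$$\frac{h_0e^{v_1}}{\log^2z}\,\psi(a)^3\psi(b)^3\psi(b-a)^3 .$$
Pairing complementary divisors of $b-a$ shows that
$$\psi(b-a)^3\ll\prod_{p\mid b-a}(1+p^{-1/2})\le2\sum_{\ell\mid b-a,\ \ell\le e^{v_3/2}}\ell^{-1/2}.$$
Each such $\ell$ is coprime to $ab$. Summing over $b\equiv a\pmod\ell$ by Lemma 3 produces $\psi(\ell)^3e^{v_3}/\ell$, and $\sum_\ell\psi(\ell)^3\ell^{-3/2}$ converges. Summing over $a$ gives (6).

**Proof of (4): summing the boxes.** We show that
$$\sum_{\text{boxes}}\langle v_1,v_2,v_3,v_4\rangle\ll h_1^2\sum_{j=0}^mw_j\langle L,L,w_j,w_j\rangle.\tag{7}$$
By Lemma 2(c), the $j$th summand on the right is $\asymp\mathbb E[2^{\omega_0+\omega_j}F]/(Lw_j)$. So (6) and (7) give (4).

Every box satisfies
$$v_1+v_2,\ v_1+v_3\in[\log y-1,\ \log z+2],$$
$$v_2+v_4,\ v_3+v_4\in[\log(x/z),\ \log(x/y)+6].$$
Thus any one coordinate determines the others up to $O(h_1)$. Moreover $v_2$, $v_3$ and $\min(v_1,v_4)$ are at most $L+6$.

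Suppose $h>L/2$. The largest coordinate is at least $L/4$ and is determined by the other three, each of which takes $O(L)$ values. Replace all four entries by $L$. By (5), the total is $O(L^3\langle L,L,L,L\rangle)$, which is bounded by the term $j=0$ in (7).

Suppose $h\le L/2$. The four sums above are then at least $L/2-1$. So one of the pairs $(v_1,v_4)$, $(v_2,v_3)$ has both entries at least $L/5$. Replace these two by $L$ at bounded cost. Call the other two entries $v\le v'$. Replace both by the smallest scale $w_j\ge\min(v',L)$, and note that $v\ll w_j$.

Now fix $j$ and the positions of $v,v'$ among the four coordinates.

- Given $v$ and $v'$, there are $O(h_1)$ boxes.
- Given $v$, there are $O(h_1)$ values of $v'$, and $\sum_{v'}c(v',w_j)\ll h_1$. Indeed, if $j<m$ then $v'>w_j/e$, and if $j=m$ then $w_j<eh_1$ and (5) applies.
- By (5), $\sum_vc(v,w_j)\ll w_j$.

Multiplying these three bounds proves (7). ∎

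**Corollary 6.** *Write $H^*=H^*(x,y,z)$. Then*
$$H^*\ll x\,\mathbb E\frac X{1+X},\tag{8}$$
$$0\le\sum_{n\le x}r(n)-H^*\ll x\,\mathbb E\frac{XY}{1+Y},\tag{9}$$
$$H^*\gg x\,\mathbb E\frac X{1+Y}\qquad\text{if }h\ge2.\tag{10}$$

*Proof.* For (8) and (9), apply Proposition 5 to the pointwise inequalities
$$1_{r\ge1}\le\frac{r+X}{1+X},\qquad r-1_{r\ge1}\le\min\big(r(r-1),\,r\big)\le\frac{r(r-1)+rY}{1+Y}.$$
For (10), take $F=1/(1+Y)$. Then $\sum rF\gg x\,\mathbb E[XF]$. By (3) and (4) applied to $F^2$,
$$\sum r^2F^2\ll x\,\mathbb E[X(1+Y)F^2]=x\,\mathbb E[XF].$$
Cauchy–Schwarz gives $H^*\ge(\sum rF)^2/\sum r^2F^2$, and (10) follows. ∎

## 5. Proof of Theorem 1

Each $\omega_j(\mathbf n_L)$ is a sum of independent Bernoulli variables. By Lemma 1, replacing these by Poisson variables changes the expectations in (8)–(10) by bounded factors. The variables $\omega_{j-1}-\omega_j$ for $1\le j\le m$, and $\omega_m$, are then independent and Poisson. By Mertens' theorem, their means are $1+O(1/w_j)$ and $\lambda-m+O(1)$. Since $\sum_j1/w_j\ll1$, Lemma 1 also lets us drop these errors.

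We may therefore assume in (8)–(10) that **$\omega_j$ counts the points in $(j,\lambda]$ of a Poisson process of rate $1$ on $[0,\lambda]$.** Write $K=\omega_0$ for the total number of points, and $N_j=K-\omega_j$ for the number in $[0,j]$.

### Part (a)

Here $u\to0$, so $z\le y^2$. Put $\sigma=\sum_{y<p\le z}1/(p-1)$. We first check that
$$\sum_{n\le x}r(n)=\sum_{y<p\le z}\Big\lfloor\frac x{p-1}\Big\rfloor=(1+o(1))x\sigma .$$
If $h\le L/2$, this holds because $x/z\ge e^{L/2}$. Otherwise $\sigma\sim u$, and the error is at most $\pi(z)\ll xu/L$. It remains to show that $\sum r(n)-H^*=o(x\sigma)$.

If $z-y<z^{3/5}$, this difference is at most
$$\sum_{n\le x}\binom{r(n)}2\le\sum_{y<p\le z}\ \sum_{1\le k\le z-y}\frac{x\,(p-1,k)}{(p-1)\,y}\le\sum_{y<p\le z}\frac x{p-1}\cdot\frac{\tau(p-1)(z-y)}y .$$
The divisor bound finishes this case.

If $z-y\ge z^{3/5}$, then $\sigma\sim u$ and we use (9). Put $\xi=(\min(\gamma,1)-\gamma_0)\sqrt\lambda$. Then $\xi\to\infty$ and $h_1/\log z\le L^{-\gamma_0}e^{-\xi\sqrt\lambda}$.

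Weighting by $X/u=2^Ke^{-\lambda}$ turns the process into a Poisson process of rate $2$. For that process, Kolmogorov's maximal inequality shows that, with probability $1-O(\xi^{-2})$,
$$\omega_j\le2\log w_j+\xi\sqrt\lambda\qquad\text{for all }j.$$
On this event,
$$Y\le L^{-\gamma_0}(2/e)^{\xi\sqrt\lambda}\sum_jw_j^{\gamma_0}=o(1).$$
Hence $\mathbb E[XY/(1+Y)]=o(u)$, as required. The last assertion of (a) follows from (GM).

### Part (b)

Here $h\ge L^{1/2}$, so Corollary 6 applies. We have $m=\lfloor\lambda_0\rfloor$ and
$$Y=XZ,\qquad Z=\sum_{j=0}^me^j2^{-N_j}\ge1 .$$
Put $\gamma_1=\min(\gamma,\gamma_0)$, $\rho=(1+\gamma_1)/\log2\le2$ and $k_0=\lfloor\rho\lambda\rfloor$. Let
$$t_k=\mathbb E[X1_{K=k}]=u\,e^{-2\lambda}\frac{(2\lambda)^k}{k!}.$$
Stirling's formula gives $t_{k_0}\asymp uL^{\gamma_1-Q(\rho)}\lambda^{-1/2}$. The ratio
$$\frac{t_{k_0-i}}{t_{k_0}}=\prod_{0\le l<i}\frac{k_0-l}{2\lambda}$$
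is at most $(\rho/2)^ie^{-i(i-1)/(4\lambda)}$, and it is $\gg(\rho/2)^i$ for $i\le\sqrt\lambda$. Therefore
$$\sum_{k\le k_0}t_k\asymp\sum_{k_0-\sqrt\lambda\le k\le k_0}t_k\asymp\frac{t_{k_0}\sqrt\lambda}{1+(2-\rho)\sqrt\lambda}\asymp G.\tag{11}$$

*Upper bound.* If $\gamma\ge\gamma_0$, use (8) and $\mathbb EX=u$. Otherwise $X\asymp1$ when $K=k_0$. Since $\rho\ge1/\log2$, we have $\mathbb P(K>k_0)\ll\mathbb P(K=k_0)\asymp t_{k_0}$. So (8) and (11) give
$$H^*/x\ll\sum_{k\le k_0}t_k+\mathbb P(K>k_0)\ll G.$$

*Lower bound.* Write $\mathbb E_k$ for expectation given $K=k$. When $K\le k_0$ we have $X\le1$, so $1+Y\le2Z$. By (10),
$$H^*/x\gg\sum_{k_0-\sqrt\lambda\le k\le k_0}t_k\,\mathbb E_k[1/Z].\tag{12}$$

Fix $k$ in this range, so that $k\le2\lambda$ and $k\log2/\lambda\ge1+\gamma_1-\lambda^{-1/2}$. Given $K=k$, the variable $N_j$ is binomial with parameters $k$ and $j/\lambda$. Put $s=M^{-1/2}\in(0,1]$. Using the subadditivity of $t\mapsto t^s$ and the inequality $1-2^{-s}\ge s\log2-s^2/4$, we obtain
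$$\mathbb E_kZ^s\le\sum_{j=0}^me^{js}\Big(1-(1-2^{-s})\frac j\lambda\Big)^k\le\sum_{j=0}^m\exp\Big(-js\big(\gamma_1-\lambda^{-1/2}-\tfrac s2\big)\Big).$$

There are two cases.

- If $M=1+\lambda_0$, there are at most $M$ terms. Each is $O(1)$, because $j\le\min(M,\lambda)$.
- Otherwise $s=\gamma$, and $\gamma^{-2}\le1+\lambda_0\le1+\gamma\lambda$ gives $\gamma\gg\lambda^{-1/3}$. Since $\gamma_1\ge3\gamma/4$, the $j$th term is at most $e^{-j\gamma^2/5}$.

In both cases $\mathbb E_kZ^s\le C_0M$ for an absolute $C_0$. By Jensen's inequality,
$$\mathbb E_k[1/Z]\ge(\mathbb E_kZ^s)^{-1/s}\ge(C_0M)^{-\sqrt M}.$$
With (11) and (12), this proves (b).

### Part (c)

If $z=y^2$ and $y$ is large, then $L\asymp\log y$, $\gamma=(\log2)/\lambda$ and $M\le2$. So (b) gives
$$H^*(x,y,y^2)\asymp x(\log y)^{-\delta}(\log\log y)^{-1/2}\qquad(y^2\le x).$$
For bounded $y\ge3$ this holds trivially, because $(y,y^2]$ contains a prime. The lower bound in (c) follows by monotonicity in $z$.

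For the upper bound, cover $(y,z]$ by $(\sqrt z,z]$ and the intervals $(y^{2^i},y^{2^{i+1}}]$ with $i\ge0$ and $y^{2^{i+1}}\le z$. The first interval is acceptable since $\sqrt z\ge y$. The bounds for the others decrease geometrically in $i$. This completes the proof of Theorem 1. ∎

## 6. Supplement: the conjectured lower bound

Conjecture 1 of [1] predicts $H^*\asymp xG\big(\gamma+(1+\lambda_0)^{-1/2}\big)$ for $\gamma\le0.01$. A better estimate for $\mathbb E_k[1/Z]$ gives the lower bound. We do not prove the matching upper bound.

**Theorem 2.** *If $\gamma\le0.01$, then $H^*(x,y,z)\gg xG\big(\gamma+(1+\lambda_0)^{-1/2}\big)$.*

*Proof.* We use Molchan's time-reversal argument [12]; see [2] for a discrete version. Let $A$ be a large absolute integer. By Theorem 1(b) and (c), we may assume $z\le y^2$ and $\gamma\le1/(4A)$. Put $n=m+1$, so that $An\le\lambda/2$.

Condition on $K=k=k_0+1$. Then $X\le2$ and $t_k\asymp G$, so (10) gives $H^*\gg xG\,\mathbb E_k[1/Z]$. The $k$ points are independent and uniform in $[0,\lambda]$. For every $j\le An$, let $N_j$ count those in $[0,j]$, and put
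$$T_j=N_j\log2-j,\qquad W_i=\sum_{j=0}^ie^{T_j},\qquad Z_i=\sum_{j=0}^ie^{-T_j}.$$
Thus $Z=Z_m$, and $\mathbb E_kT_j=\mu j$ with $\mu=k\log2/\lambda-1\ge\gamma$.

Let $n<i\le An$. Reflecting the points in $[0,i]$ shows that $W_ie^{-T_i}$ has the same law as $Z_i$. Hence $W_i/W_{i-1}$ has the same law as $Z_i/(Z_i-1)$. We have $Z_i-1\ge2^{-N_1}$. Treating the cases $Z_i\ge2$ and $Z_i<2$ separately gives
$$\log\frac{Z_i}{Z_i-1}\le\frac{2(1+N_1)}{Z_i}\le\frac{2(1+N_1)}Z .$$
Resampling one point changes $Z$ by a factor at most $2$. Writing $N_1$ as a sum of $k$ indicators therefore gives $\mathbb E_k[N_1/Z]\le2(k/\lambda)\,\mathbb E_k[1/Z]$. Summing over $i$,
$$\mathbb E_k\log W_{An}-\mathbb E_k\log W_n\ll An\,\mathbb E_k[1/Z].\tag{13}$$

The binomial variable $N_{An}$ has variance $\asymp An$ and fourth central moment $O((An)^2)$. Its mean absolute deviation is therefore $\gg\sqrt{An}$, and so
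$$\mathbb E_k\log W_{An}\ge\mathbb E_k\max(T_{An},0)\gg\mu An+\sqrt{An}.$$
On the other hand, $(N_j-kj/\lambda)/(1-j/\lambda)$ is a martingale. Doob's inequality gives
$$\mathbb E_k\log W_n\le\log(n+1)+\mathbb E_k\max_{j\le n}T_j\ll\mu n+\sqrt n .$$
The implied constants here and in (13) do not depend on $A$. For $A$ large enough, we conclude that $\mathbb E_k[1/Z]\gg\gamma+n^{-1/2}$. Since $n\le1+\lambda_0$, the theorem follows. ∎

## References

1. R. Abi Abdallah, V. Kovaleva, J. Schlitt and N. Tardy, *Integers divisible by a shifted prime in a given interval*, arXiv preprint, August 2026.
2. F. Aurzada and N. Guillotin-Plantard, *Persistence exponent for discrete-time, time-reversible processes*, arXiv:1502.06799.
3. S. Chan, P. Koymans, C. Pagano and E. Sofos, *Averages of multiplicative functions along equidistributed sequences*, J. Number Theory 273 (2025), 1–36.
4. P. Erdős, *On the sum $\sum_{k=1}^x d(f(k))$*, J. London Math. Soc. 27 (1952), 7–15.
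5. P. Erdős and S. S. Wagstaff, Jr., *The fractional parts of the Bernoulli numbers*, Illinois J. Math. 24 (1980), 104–112.
6. K. Ford, *The distribution of integers with a divisor in a given interval*, Ann. of Math. 168 (2008), 367–433.
7. K. Ford, *Integers divisible by a large shifted prime*, Acta Arith. 178 (2017); arXiv:1604.00281.
8. L. Guth and J. Maynard, *New large value estimates for Dirichlet polynomials*, Ann. of Math. (2026); arXiv:2405.20552.
9. H. Halberstam and H.-E. Richert, *Sieve Methods*, Academic Press, 1974.
10. H. Iwaniec and E. Kowalski, *Analytic Number Theory*, American Mathematical Society, 2004.
11. N. McNew, P. Pollack and C. Pomerance, *Numbers divisible by a large shifted prime and large torsion subgroups of CM elliptic curves*, Int. Math. Res. Not. (2017).
12. G. M. Molchan, *Maximum of a fractional Brownian motion: probabilities of small values*, Comm. Math. Phys. 205 (1999), 97–111.
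13. M. Nair and G. Tenenbaum, *Short sums of certain arithmetic functions*, Acta Math. 180 (1998), 119–144.
14. P. Pollack, *Nonnegative multiplicative functions on sifted sets, and the square roots of $-1$ modulo shifted primes*, Glasgow Math. J. 62 (2020).
15. P. Shiu, *A Brun–Titchmarsh theorem for multiplicative functions*, J. Reine Angew. Math. 313 (1980), 161–170.
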